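\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}

\title{Recovering Hypercube Communities under Random Noise:\\ Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Trevisan and Wrzos-Kaminska showed that the $d$ coordinate cuts of the hypercube on $n=2^d$ vertices can be recovered from a random sample of its edges with expected degree $c\ge C\log d$. Buhai, Mazzali and Wrzos-Kaminska achieved this in polynomial time. Both results assume that every observed edge is a hypercube edge.

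We ask how much noise recovery can withstand. Suppose that every vertex also has, on average, $b$ random spurious edges. For $C\log d\le c=o(\sqrt d/\log d)$, we recover all coordinate cuts with the same accuracy in time $O(n^2)$ whenever $b\le 2^{(1-\epsilon)c^2/\ee}$. This is exponentially beyond the Kesten--Stigum condition $b\lesssim c^2$. For $b\ge 2^{(1+\epsilon)c^2/\ee}$, every polynomial of degree $\mathrm{polylog}(n)$ fails even to correlate with the answer. We also determine the threshold without a time limit, for all $c\ge C\log d$: it is the point where the relative entropy between the two edge distributions equals two bits. The algorithm looks for many disjoint paths of a critical length. The lower bound combines a switching argument with a sharp count of the cycle-rich subgraphs of the hypercube.
\end{abstract}

\section{Introduction}

In the stochastic block model, related vertices are joined with probability $p$, unrelated vertices are joined with probability $q<p$, and the relation to be recovered is a partition. Kapralov, Trevisan and Wrzos-Kaminska \cite{KTW} proposed the hypercube as a model in which communities overlap heavily, with one pair of communities for each coordinate. Their main theorem says that if every edge of the $d$-dimensional hypercube is kept with probability $p\ge C\log d/d$, then all coordinate cuts can be recovered up to a $1/\poly(d)$ fraction of the $n=2^d$ vertices, in time $2^{O(n\log n)}$. Buhai, Mazzali and Wrzos-Kaminska \cite{BMW} made the running time polynomial using sum-of-squares.

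These results concern the case $q=0$. They characterize the coordinate cuts as the sparsest balanced cuts. A coordinate cut contains only a $1/d$ fraction of the true edges, while it contains half of all random edges, so even light noise dominates its value. We study the following question.
\begin{center}
\emph{How many random edges does it take to hide the coordinate cuts?}
\end{center}

\begin{defn}[Planted hypercube]
Let $Q_d=(V,E)$ be the hypercube on $V=\mathbb F_2^d$, let $n=2^d$, and let $0\le q\le p\le1$. Draw a uniformly random bijection $x\colon[n]\to V$. The graph $G$ on $[n]$ contains each pair $uv$ independently, with probability $p$ if $x(u)x(v)\in E$ and with probability $q$ otherwise. We write
\[ c=pd \qquad\text{and}\qquad b=qn. \]
A bijection $\hat x\colon[n]\to V$ has \emph{error at most $t$} if, for some automorphism $g$ of $Q_d$, it agrees with $g\circ x$ on all but $t$ vertices.
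\end{defn}

If $\hat x$ has error at most $t$, its coordinates define $d$ balanced and pairwise orthogonal cuts, each within Hamming distance $t$ of its own coordinate cut. All statements below are for $d\to\infty$, and $\log$ is the natural logarithm.

\begin{thm}\label{thm:alg}
There are absolute constants $C,\gamma>0$ such that the following holds for every fixed $\epsilon\in(0,1)$. Let $c\ge C\log d$, put $\bar c=\min\{c,\sqrt d/\log d\}$, and suppose that
\[ b\le 2^{(1-\epsilon)\bar c^2/\ee}. \]
Given $G$ and $p$, a randomized algorithm finds a bijection with error at most $n\ee^{-\gamma\bar c}$, with probability at least $1-\ee^{-\gamma\bar c}$. It runs in time $O(n^2)$, and in time $n^{1+o(1)}$ if $b\le2^{o(\bar c^2)}$.
\end{thm}

For $q=0$ and large $C$, this gives the guarantees of \cite[Theorem 1]{KTW} and \cite{BMW}. At their sampling rate a vertex has $\Theta(\log\log n)$ true edges, and Theorem~\ref{thm:alg} allows it $(\log n)^{\Theta(\log\log n)}$ false ones. For comparison, the leading eigenvalues of the expected adjacency matrix are about $b+c$ and $c$, so the Kesten--Stigum condition reads $c^2>b+c$.

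\paragraph{A matching lower bound.} The exponent $c^2/\ee$ is optimal, including its constant, in the low-degree model of estimation of Schramm and Wein \cite{SW}.

\begin{thm}\label{thm:low}
Fix $\epsilon>0$ and suppose that
\[ b\ge 2^{(1+\epsilon)c^2/\ee}. \]
Let $D\ge d$ satisfy $\log D=o(\min\{c^2,\sqrt d/c\})$. Let $\xi$ be a function of $x(1)+x(2)$ with $\E\xi^4=O(1)$. Then, uniformly over polynomials $f$ of degree at most $D$ in the edge indicators of $G$,
\[ |\mathrm{Cov}(\xi,f(G))|\le o(1)\cdot\sqrt{\E f(G)^2}. \]
\end{thm}

The main example is $\xi=d^{-1/2}\sum_i(-1)^{x_i(1)+x_i(2)}$, the normalized number of communities shared by two vertices. Theorem~\ref{thm:alg} computes it exactly with probability $1-o(1)$. Throughout the range $C\log d\le c=o(\sqrt d/\log d)$ the two thresholds match, and $D$ may be any fixed power of $\log n$. Theorem~\ref{thm:low} is a statement about polynomials. For general efficient algorithms it is evidence of hardness, not a proof.

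\paragraph{Recovery without a time limit.} With the running time of \cite{KTW}, much more noise can be tolerated. Let $\KL(p\|q)=p\log_2\frac pq+(1-p)\log_2\frac{1-p}{1-q}$.

\begin{thm}\label{thm:it}
For every $\epsilon\in(0,1)$ there are $C,\gamma,\delta>0$ such that the following holds for all $p\ge C\log d/d$.
\begin{enumerate}
\item If $\KL(p\|q)\ge2+\epsilon$, then an algorithm with running time $2^{O(n\log n)}$ finds a bijection with error at most $n\ee^{-\gamma c}$, with probability at least $1-\ee^{-\sqrt n}$.
\item If $\KL(p\|q)\le2-\epsilon$, then every algorithm has probability $o(1)$ of finding $d$ cuts within average Hamming distance $\delta n$ of the $d$ coordinate cuts, up to order and complementation.
\end{enumerate}
\end{thm}

For $p=o(1)$ this threshold is $b=n^{1-(2+o(1))/c}$. For $p=1$ it is $q=1/4$, which is Riordan's threshold for a spanning hypercube in $G(n,q)$ \cite{Rio}. An error of $n\ee^{-O(c)}$ is unavoidable for $p=o(1)$ even without noise, because of isolated vertices \cite{KTW}.

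\paragraph{Related work on short paths.} Chung and Lu \cite{CL} separate local from random edges in small-world graphs by looking for short disjoint paths, and our test uses the same idea. Path counts also beat the Kesten--Stigum bound in block models with more than $\sqrt n$ communities \cite{CMSW,CGV}. Our overlap computation is in the spirit of Fill and Pemantle \cite{FP}. The role of $p=d^{-1/2}$ for short detours in the percolated hypercube appears in work of Angel and Benjamini \cite{AB}.

\paragraph{Related work on planted subgraphs.} Even, Giraud and Verzelen \cite{EGV} prove low-degree lower bounds for hidden permutations using cumulants. Like \cite{SW}, we start from Parseval's identity in the noise variables, but we then use a switching argument in place of cumulants. Statistical thresholds for general planted graphs are studied in \cite{MNSSZ,HL}. Theorem~\ref{thm:it} has the same form as the criterion of Hou and Liu \cite{HL}. Their theorem requires the first moment threshold of the hidden graph to tend to zero, which excludes the hypercube.

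\paragraph{Open problem.} We do not determine the threshold for efficient recovery when $c=\Omega(\sqrt d/\log d)$. There Theorem~\ref{thm:alg} reaches $\log b=\Omega(d/\log^2d)$, while trivially $\log b\le d$.

\section{Proof of Theorem~\ref{thm:alg}}

After keeping each edge of $G$ with probability $\bar c/c$, we may assume $C\log d\le c\le\sqrt d/\log d$. In the analysis we identify $[n]$ with $V$ through $x$.

\paragraph{The algorithm.} Let $w_j(h)$ be the number of walks of length $j$ in $Q_d$ between two given vertices at distance $h$. For even $j$ put $w_j=w_j(0)$ and $g_j=p^jw_j$. Let $L$ be the least even integer with $g_L\ge c^2$. Put $\ell=L-1$ and $k=\lceil\delta c\rceil$, where $\delta$ is a small absolute constant.
\begin{enumerate}
\item List all simple paths of length $\ell$ in $G$.
\item Join $u$ and $v$ in a new graph $\widehat Q$ if at most $\ee^c$ listed paths connect them, and some $k$ of these paths are edge-disjoint.
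\item Convert $\widehat Q$ into a bijection using Lemma~\ref{lem:round}.
\end{enumerate}
We will show that $\widehat Q$ is close to the whole hypercube, including the edges that were never sampled.

\paragraph{Preliminaries.} A walk from a given vertex is a word over the $d$ directions. It is closed if every letter occurs an even number of times. For even $j$,
\begin{equation}\label{eq:ratio}
(j+1)(d-j/2)\,w_j\le w_{j+2}\le(j+1)d\,w_j .
\end{equation}
For the upper bound, delete the first letter and one later copy of it. For the lower bound, insert an unused letter at the front and at one other place. With Stirling's formula this gives
\begin{equation}\label{eq:stirling}
\big(j(d-j/2)/\ee\big)^{j/2}\le w_j\le (j-1)!!\,d^{j/2}\le\sqrt2\,(jd/\ee)^{j/2}\qquad(j\le d).
\end{equation}
We also have
\begin{equation}\label{eq:dist}
w_j(h+2)\le w_j(h)\le\frac{w_{j+h}}{d(d-1)\cdots(d-h+1)},\qquad w_j(1)=\frac{w_{j+1}}d .
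\end{equation}
The first inequality holds because $w_j(h)/j!$ is the coefficient of $t^j$ in $\sinh^ht\cosh^{d-h}t$, and $\cosh^2=1+\sinh^2$. The other two statements count closed walks that begin with $h$ distinct letters.

Since $d/c^2\ge\log^2d$, \eqref{eq:stirling} shows that $L=(1+o(1))\ee d/c^2$. Hence \eqref{eq:ratio} and \eqref{eq:stirling} give
\begin{equation}\label{eq:g}
c^2\le g_L\le3c^2,\qquad 2\le \frac{g_{j+2}}{g_j}\le6\quad(0.8L\le j\le2L),\qquad \sum_{4\le j\le0.91L}g_j=O(L^{-2}),
\end{equation}
where $j$ is even. The assumption on $b$ gives
\begin{equation}\label{eq:noise}
(b+c)^\ell\le n^{1-\epsilon/2}.
\end{equation}

We use Janson's inequality \cite[Theorem 2.18]{JLR}. Suppose that edges are present independently with probability $p$, and let $\mathcal F$ be a family of edge sets. Put $\mu=\sum_{\pi\in\mathcal F}p^{|\pi|}$ and $\Delta=\sum p^{|\pi\cup\pi'|}$, where the sum is over ordered intersecting pairs, including $\pi=\pi'$. Then the probability that no member is present is at most $\ee^{-\mu^2/\Delta}$.

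\paragraph{Adjacent vertices are joined by many disjoint paths.} Fix $uv\in E$. Let $\mathcal F$ be the family of $u$--$v$ paths $\pi$ of length $\ell$ for which $\pi+uv$ is an induced cycle of $Q_d$.

\begin{lem}\label{lem:mean}
The mean $\mu=p^\ell|\mathcal F|$ satisfies $c/8\le\mu\le c$.
\end{lem}
\begin{proof}
We show that a uniformly random closed word of length $L$ traces an induced cycle with probability $\ee^{-2}+o(1)$. By symmetry this gives $\mu=(\ee^{-2}+o(1))g_L/c$, and \eqref{eq:g} finishes the proof.

There are $2L$ pairs of places at cyclic distance one or two. Let $X$ count those that carry equal letters. For fixed $r$, any $r$ disjoint pairs all do so with probability $d^rw_{L-2r}/w_L=(1+o(1))L^{-r}$. If $r$ pairs are not disjoint, they form $t<r$ connected groups, one of which has at least three places. There are $O(L^t)$ such choices, and each has probability at most $d^{t-1}w_{L-2t}/w_L=O(L^{-t}/d)$. So the $r$th factorial moment of $X$ tends to $2^r$, and $\Pr[X=0]\to\ee^{-2}$.

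If $X=0$ but the word is not an induced cycle, then some cyclic interval of length $j\in[4,L/2]$ has equal or adjacent ends. Put $i=\lceil j/2\rceil$. By \eqref{eq:ratio}, \eqref{eq:dist} and $(2i-1)!!\le i^i$, the probability for a given interval is
\[
\frac{w_jw_{L-j}}{w_L}\le\frac{i^i}{(0.49L)^{i}}\quad(j\text{ even}),\qquad
\frac{w_{j+1}w_{L-j+1}}{d\,w_L}\le\frac{i^i}{(0.49L)^{i-1}}\quad(j\text{ odd}).
\]
The sum over all intervals is $O(1/L)$.
\end{proof}

\begin{lem}\label{lem:overlap}
There is an absolute constant $K$ such that every $\pi\in\mathcal F$ satisfies $\sum_{\pi'}p^{|\pi'\setminus\pi|}\le K$, where $\pi'$ ranges over the members of $\mathcal F$ that share an edge with $\pi$.
\end{lem}
\begin{proof}
Cut $\pi'\setminus\pi$ at the vertices of $\pi$ into paths, which we call ears. The ears determine $\pi'$, since a subset of the path $\pi$ is determined by the parities of its degrees. Ears have length at least two, because the cycle is induced. Give an ear of length $j$ the weight $p^j$. Call it short if $j\le0.9L$, and long otherwise. Each $\pi'$ has at most one long ear.

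By \eqref{eq:dist}, the ears of length $j$ with given ends have total weight at most $g_{j+1}/c$ for odd $j$, and at most $2g_{j+2}/c^2$ for even $j$. By \eqref{eq:g}, all possible short ears therefore have total weight $\Sigma=O(1/c)$. Likewise, for $t\ge1$, the long ears of length $\ell-t$ with given ends have total weight $O(c2^{-t/2})$. This improves to $O(2^{-t/2})$ if the ends are not adjacent.

The paths $\pi'$ with no long ear contribute at most $\ee^\Sigma$. Any other $\pi'$ has a long ear of length $\ell-t$ with $t\ge1$. If this is its only ear, there are $t+1$ choices for the ends. They are at distance $t+1$ along the induced cycle, so they are not adjacent. These paths contribute $\sum_tO(t2^{-t/2})=O(1)$.

Suppose finally that $\pi'$ also has short ears, and fix them. Each end of the long ear is within $t$ steps along $\pi$ of $u$, of $v$, or of one of the at most $t$ ends of short ears. This leaves $O(t^4)$ choices. These paths contribute $(\ee^\Sigma-1)\sum_tO(t^4c2^{-t/2})=O(1)$.
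\end{proof}

\begin{lem}\label{lem:complete}
Every $uv\in E$ belongs to $\widehat Q$ with probability $1-\ee^{-\Omega(c)}$.
\end{lem}
\begin{proof}
Fix $j<k$ edge-disjoint members of $\mathcal F$. By Lemmas~\ref{lem:mean} and~\ref{lem:overlap}, the members that avoid their edges have mean $\mu'\ge\mu-kKp\ge c/9$, and $\Delta\le K\mu'$. The probability that none of them is present is at most $\ee^{-c/(9K)}$, independently of the $j$ fixed paths. So the probability that some maximal edge-disjoint family of present paths has fewer than $k$ members is at most
\[ \sum_{j<k}\frac{\mu^j}{j!}\,\ee^{-c/(9K)}\le(\ee c/k)^k\ee^{-c/(9K)}=\ee^{-\Omega(c)}, \]
if $\delta$ is small enough.

The expected adjacency matrix of $G$ is entrywise at most $pA+qJ$, where $A$ is the adjacency matrix of $Q_d$ and $J$ is the all-ones matrix. Take its $\ell$th power and use \eqref{eq:noise}. The expected number of listed paths between two vertices at distance $h$ is then at most
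\begin{equation}\label{eq:first}
p^\ell w_\ell(h)+n^{-\epsilon/2}.
\end{equation}
For $h=1$ this is at most $4c$, so the cap $\ee^c$ is exceeded with probability at most $4c\ee^{-c}$.
\end{proof}

\paragraph{Other pairs are rarely accepted.}

\begin{lem}\label{lem:sound}
The expected number of edges of $\widehat Q$ outside $E$ is at most $n\ee^{-c}$.
\end{lem}
\begin{proof}
We have $w_\ell(h)=0$ unless $h\le\ell$ is odd. For odd $h$ with $3\le h\le\ell$, \eqref{eq:dist} and \eqref{eq:g} give
\[ p^\ell w_\ell(h)\le 3c^2\,6^{(h-1)/2}(0.99c)^{-h}\le c^{-h/4}. \]
The probability of $k$ edge-disjoint paths is at most the $k$th power of \eqref{eq:first}. So the expectation is at most
\[ n\sum_{h\ge3}d^h\big(2c^{-h/4}\big)^k+n^2\big(2n^{-\epsilon/2}\big)^k\le n\ee^{-c}, \]
because $k\ge\delta c\ge\delta C\log d$ and $c\to\infty$.
\end{proof}

\paragraph{A graph close to the hypercube reveals its coordinates.}

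\begin{lem}\label{lem:round}
Suppose that $\widehat Q$ differs from $x^{-1}(Q_d)$ in $m$ edges. From $\widehat Q$ alone, one can compute in time $(n+m)\poly(d)$ a random bijection with expected error $O(d^4m)$.
\end{lem}
\begin{proof}
Delete all edges at vertices of degree greater than $d$. Every such vertex has a false edge, so the graphs now differ in $m'=O(dm)$ edges. Let $\widehat{\mathcal L}$ and $\mathcal L$ be their Laplacians. Put $t=\frac12\log d$, $\widehat H=\ee^{-t\widehat{\mathcal L}}$ and $H=\ee^{-t\mathcal L}$. Pick a uniformly random vertex $o$, and let $o_1,\dots,o_d$ be its neighbors. Assign to each vertex $z$ the vector whose $i$th bit says whether $\widehat H(o_i,z)>\widehat H(o,z)$. Then reassign the vertices whose vectors are not unique, so as to obtain a bijection. This at most doubles the number of mistakes. If $o$ has fewer than $d$ neighbors, output any bijection. The required $d+1$ rows of $\widehat H$ can be computed to accuracy $n^{-2}$ from $\poly(d)$ terms of the Taylor series.

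Except with probability $2m'/n$, the $o_i$ are the true neighbors of $o$. Number the coordinates accordingly. We have $H(y,z)=\frac1n\prod_i\big(1+(-1)^{y_i+z_i}/d\big)$. So $H(o_i,z)-H(o,z)$ has absolute value at least $2/(\ee dn)$, and it is positive exactly when $z$ and $o$ differ in coordinate $i$. Next,
\[ \widehat H-H=\int_0^t\ee^{-s\widehat{\mathcal L}}(\mathcal L-\widehat{\mathcal L})\,\ee^{-(t-s)\mathcal L}\,ds . \]
Both exponentials are doubly stochastic, so $\sum_{y,z}|\widehat H(y,z)-H(y,z)|\le4tm'$. A wrong bit requires an entry of size $\Omega(1/(dn))$ in row $o$ or row $o_i$ of this difference. Averaging over $o$, the expected number of wrong bits is $O(d^2tm')=O(d^4m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
\textbf{Running time.} The expected number of paths of length at most $\ell$ is at most $2n(b+c)^\ell$. We abort if this is exceeded by a factor $\ee^c$, which has probability at most $\ee^{-c}$. For each pair joined by a listed path, step 2 examines at most $\ee^{ck}=n^{o(1)}$ families. The total time is $n^{1+o(1)}(b+c)^\ell$. This is $O(n^2)$ by \eqref{eq:noise}, and it is $n^{1+o(1)}$ if $b\le2^{o(c^2)}$.

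\textbf{Correctness.} By Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:round}, the expected error without aborting is at most $nd^5\ee^{-\Omega(c)}$. This is at most $n\ee^{-3\gamma c}$ for small $\gamma$ and large $C$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:low}}

We may assume that $\epsilon\le1/2$ and $\E f(G)^2=1$. Implied constants may depend on $\epsilon$.

We will show that $f$ barely notices when two vertices exchange positions. The change in $f$ is a sum of derivatives with respect to planted edges. The noise forces derivatives with respect to typical \emph{unplanted} pairs to be small. We therefore move the endpoints of the planted edges to random positions, and expand the resulting change in the same way. This works for edge sets with few cycles. Parts of the planted graph with many cycles are moved in one piece.

\paragraph{Preliminaries.} Call the elements of $[n]$ labels and those of $V$ positions. Write $G=Y\cup N$. Here $N\sim G(n,q)$, $Y=x^{-1}(P)$, and $P$ contains each edge of $Q_d$ independently with probability $p_0=(p-q)/(1-q)\le p$. A \emph{configuration} is a pair $\omega=(x,P)$.

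Let $F(Y)=\E_Nf(Y\cup N)$, which we also write as $F(\omega)$. It is a multilinear polynomial of degree at most $D$ in the indicators of $Y$. For a set $\beta$ of pairs of labels, let $\partial_\beta F$ be the mixed partial derivative. Parseval's identity in the variables of $N$ gives $\E[f^2\mid\omega]=\sum_{\beta\cap Y=\emptyset}(\frac q{1-q})^{|\beta|}\partial_\beta F(\omega)^2$. Hence
\begin{equation}\label{eq:parseval}
\E\sum_{\beta\cap Y=\emptyset}q^{|\beta|}\,\partial_\beta F(\omega)^2\le1 .
\end{equation}
Let $\omega,\omega'$ have planted graphs $Y,Y'$. Taylor expansion of $\partial_\beta F(Y\cap Y')$ around $Y$ and around $Y'$ gives
\begin{equation}\label{eq:expand}
|\partial_\beta F(\omega)-\partial_\beta F(\omega')|\le\sum_{\tau\subseteq Y\setminus Y'}|\partial_{\beta\cup\tau}F(\omega)|+\sum_{\tau\subseteq Y'\setminus Y}|\partial_{\beta\cup\tau}F(\omega')|,
\end{equation}
where $\tau$ is nonempty and disjoint from $\beta$.

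For an edge set $J$ in a multigraph, let $\nu(J)$ be the dimension of its binary cycle space.

\begin{defn}
An edge set $J$ is \emph{$L$-rigid} if $\nu(J)-\nu(J\setminus T)\ge|T|/L$ for all $T\subseteq J$. Let $A\subseteq V$ be nonempty. A set $J\subseteq E$ is an \emph{$L$-extension of $A$} if, once $A$ is identified to one vertex, $J$ is connected, contains that vertex, and is $L$-rigid. The empty set also counts as an extension.
\end{defn}

For example, a cycle is $L$-rigid exactly when it has length at most $L$. The difference $\nu(J)-\nu(J\setminus T)$ is the dimension of the projection of the cycle space to $T$. This gives the first two of the following facts.
\begin{itemize}
\item[(R1)] A rigid set has no bridge. Rigidity survives increasing $L$, identifying vertices, contracting edges and deleting loops. If a rigid set is split into two parts with at most one common vertex, then both parts are rigid.
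\item[(R2)] If $B\subseteq J$, and $B$ and the contraction $J/B$ are rigid, then $J$ is rigid. In particular, unions of rigid sets are rigid.
\item[(R3)] Every $J$ has an $L$-rigid subset $J^\circ$ with $\nu(J)-\nu(J^\circ)\le|J\setminus J^\circ|/L$. Indeed, take a subset that maximizes $\nu(J^\circ)-|J^\circ|/L$.
\end{itemize}

For the rest of this section, put
\[ L=\lfloor(1-\epsilon/2)\ee d/c^2\rfloor,\qquad \kappa=\epsilon/32,\qquad s_0=\lceil d/\kappa\rceil,\qquad R=\lfloor d/100\rfloor,\qquad\bar p=\frac p{1-p}, \]
and let $M$ be an even integer nearest to $(1-\epsilon/4)\ee d/c^2$. Since $(1+\epsilon)(1-\epsilon/2)>1$,
\begin{equation}\label{eq:gain}
n^{1/L}/b\le\ee^{-\Omega(c^2)}.
\end{equation}

\paragraph{Rigid subgraphs are small and can be relocated.} We prove the next two lemmas in Sections~\ref{sec:count} and~\ref{sec:good}.

\begin{lem}\label{lem:count}
There is $\eta=o(1)$ such that, for $1\le|A|\le D^3$ and $m\le2D^3$, the number of $M$-extensions of $A$ with $m$ edges is at most $\ee^{\eta|A|-3\kappa m}\,\bar p^{-m}$.
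\end{lem}

\begin{lem}\label{lem:good}
With probability $1-o(1)$ the graph $P$ is \emph{good}. This means that (i) holds, and that $P$ determines a family of subsets of $V$, called \emph{clear}, for which (ii) and (iii) hold.
\begin{enumerate}
\item[(i)] Every connected $L$-rigid subgraph of $P$ with at most $D^3$ edges has at most $s_0$ edges.
\item[(ii)] For every $A$ with $1\le|A|\le s_0$, the set $A+z$ is clear for $\Omega(n\ee^{-\eta|A|})$ vectors $z$.
\item[(iii)] A union of clear sets at pairwise Hamming distance greater than $3R$ has no nonempty $L$-extension in $P$ with at most $D^3$ edges.
\end{enumerate}
Moreover, a given position lies in a nonempty connected $L$-rigid subgraph of $P$ with at most $s_0$ edges with probability $o(1)$.
\end{lem}

Let $\omega_0=(x_0,P)$ with $P$ good. A \emph{block} is a maximal connected $L$-rigid subgraph of $P$ with at most $s_0$ edges, where single vertices are allowed. By (R2) and (i), the blocks are induced subgraphs of $P$ and they partition $V$. Each has at most $s_0$ vertices. We write $|B|$ for the number of edges of a block $B$. The edges of $P$ that lie in no block are \emph{loose}.

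We will translate blocks. A block carries its labels and its edges with it, while the loose edges stay at their positions. Blocks, loose edges and clear sets always refer to the initial graph $P$.

To \emph{draw a site} for a block, choose a uniformly random translation among those that take it to a clear set at distance greater than $3R$ from all earlier sites. We never draw more than $2D$ sites, so the distance condition excludes at most $n^{1/4}$ translations. By (ii), each outcome has probability
\begin{equation}\label{eq:site}
O(\ee^{\eta|B|}/n).
\end{equation}

To \emph{move} a family of blocks, put each of them on its site. Then put the evicted labels on the vacated positions, in lexicographic order of positions. The moved blocks are now \emph{settled}, and no later move disturbs them. By (iii), a site contains no edge of $P$ and meets no block of $P$ that has an edge. So the evicted labels are single-vertex blocks, and a move has three properties.
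\begin{itemize}
\item It preserves the number of planted edges, and hence the probability of the configuration.
\item Loose edges continue to join different blocks.
\item It changes $Y$ only in loose edges incident with the old or new positions of the moved blocks.
\end{itemize}

\paragraph{Exchanging two labels has little effect.} Let $\omega^j$ be $\omega$ with the positions of the labels $1$ and $j$ exchanged.

\begin{lem}\label{lem:stable}
Uniformly in $j$ and $f$, we have $\E|F(\omega)-F(\omega^j)|=o(1)$.
\end{lem}
\begin{proof}
Let $\mathcal G$ be the event that $P$ is good and that the labels $1$ and $j$ are single-vertex blocks. It is invariant under the exchange and has probability $1-o(1)$. Since $\E F^2\le1$, its complement contributes $o(1)$. By \eqref{eq:expand} and symmetry, $\mathcal G$ contributes at most $2S$, where
\[ S=\E\Big[\mathbf 1_{\mathcal G}\sum_\tau|\partial_\tau F(\omega_0)|\Big] \]
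and $\tau$ ranges over the nonempty sets of planted pairs incident with $1$ or $j$. All these pairs occupy loose edges.

We expand $S$ recursively. A \emph{term} consists of a triple $(\omega,\beta,\alpha)$ and the sites drawn so far, and it stands for $|\partial_\beta F(\omega)|$. The \emph{active set} $\alpha\subseteq\beta$ occupies loose edges in $\omega$, and every block met by $\beta\setminus\alpha$ is settled. The initial terms are $(\omega_0,\tau,\tau)$.

To expand a term, draw sites, in a fixed order, for the blocks that meet $\alpha$ and have no site yet. Let $\omega'$ be the result of moving all unsettled blocks that meet $\alpha$. Then \eqref{eq:expand} bounds $|\partial_\beta F(\omega)|$ by the sum of the following.
\begin{itemize}
\item \emph{Move and stop:} the quantity $|\partial_\beta F(\omega')|$.
\item \emph{Postpone the move, keeping the sites:} the terms $(\omega,\beta\cup\tau,\alpha\cup\tau)$ for $\tau\subseteq Y\setminus Y'$.
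\item \emph{Move and continue:} the terms $(\omega',\beta\cup\tau,\tau)$ for $\tau\subseteq Y'\setminus Y$.
\end{itemize}
Terms with $|\beta|>D$ vanish and are discarded, so the recursion ends.

A \emph{history} $h$ consists of $\omega_0$ and a sequence of draws and choices that ends in a stop. Its weight $W(h)$ is $\Pr[\omega_0]$ times the probabilities of its draws. Let $\omega_h$ and $\beta_h$ be its final configuration and final set, and let $s_h$ be the total number of edges in its settled blocks. Averaging over the draws gives
\begin{equation}\label{eq:hist}
S\le\sum_hW(h)\,|\partial_{\beta_h}F(\omega_h)|.
\end{equation}
Each pair in $\beta_h$ joins two different settled blocks. These are far apart, so the pair is not planted in $\omega_h$. We bound the weights in two ways, first forward and then backward in time.

\begin{claim}\label{cl:forward}
For every $k\ge1$, we have $\sum_{h:|\beta_h|=k}W(h)\ee^{\eta s_h}\le D^{O(k)}$.
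\end{claim}
\begin{proof}
Fix $x_0$ and record a history in chronological order. When a pair is added to $\beta$, record the edge of $Q_d$ that it occupies, whether it starts a new set $\tau$, and the type of that step. When a site is drawn, record the current location of the block, as a subgraph of $Q_d$, and the translation. The record and $P$ determine the history.

Each recorded edge touches $x_0(1)$, $x_0(j)$, or an earlier recorded location or site. So it has $D^{O(1)}$ possibilities. There are at most $2k$ recorded blocks. Each is an $L$-extension of an end of a recorded edge, and each has $n$ possible translations. A block with an edge has not been displaced before its site is drawn, so these blocks are edge-disjoint subgraphs of $P$. A given record is therefore compatible with $P$ with probability at most $p^{s_h}$.

By \eqref{eq:site} and Lemma~\ref{lem:count}, summing over a block through a given position and over its translation contributes a factor $O(1)\sum_Bp^{|B|}\ee^{2\eta|B|}=O(1)$. The claim follows.
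\end{proof}

\begin{claim}\label{cl:backward}
For every $\omega$ and every $\beta$ with $|\beta|=k$,
\[ \sum_{h:\ \omega_h=\omega,\ \beta_h=\beta}W(h)\ee^{-\eta s_h}\le D^{O(k)}n^{-k(1-1/L)}\Pr[\omega]. \]
\end{claim}
\begin{proof}
First, $(\omega,\beta)$ determines the settled blocks. To see this, take any history in the sum, and let $A$ be the union of its sites. Consider a connected $L$-rigid subgraph of the final planted graph that meets $A$ and has at most $s_0$ edges. Identifying $A$ and deleting loops turns it into an $L$-extension of $A$ in the initial graph $P$. By (iii) this is empty, so the subgraph lies in one site. Thus the block of an endpoint of $\beta$ is the union of all such subgraphs through that endpoint.

Next, specify the ordered partition of $\beta$ into the sets $\tau$ and the types of the steps. There are $D^{O(k)}$ choices. They determine the active sets $\alpha_1,\dots,\alpha_t$ at the moves that were carried out, and these sets partition $\beta$. They also determine the $r_i$ blocks that were settled by move $i$. Let $\Gamma_i$ be the multigraph with edge set $\alpha_i$, with one vertex for each of these $r_i$ blocks, and with one vertex $*$ for all blocks settled earlier.

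If some history is compatible with these choices, then $\nu(\Gamma_i)\le|\alpha_i|/L$. Otherwise (R3) gives a nonempty connected $L$-rigid subgraph of $\Gamma_i$. View it as a set of loose edges just before move $i$, and add the unsettled blocks that it meets. The result is a subgraph of $P$ with at most $D+2Ds_0\le D^3$ edges. By (R2), it is connected and $L$-rigid once the sites of the settled blocks are identified. If it meets these sites, it contradicts (iii). If not, it lies in a block by (i), although it contains a loose edge.

So a spanning forest of $\Gamma_i$ has $\rho_i\ge|\alpha_i|(1-1/L)$ edges. Now undo the moves in reverse order. The configuration before move $i$ is determined by the configuration after it and by the old locations of the $r_i$ blocks. In these locations the pairs of $\alpha_i$ occupy edges of $Q_d$. The forest has $r_i-\rho_i$ components that avoid $*$, so there are at most $n^{r_i-\rho_i}d^{\rho_i}$ possibilities.

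These data determine the history. We have $\Pr[\omega_0]=\Pr[\omega]$, and by \eqref{eq:site} the draws have probability at most $O(1)^k\ee^{\eta s_h}n^{-\sum r_i}$. Multiplying gives the claim.
\end{proof}

Apply Cauchy--Schwarz to the part of \eqref{eq:hist} with $|\beta_h|=k$. The two claims and \eqref{eq:parseval} bound it by $D^{O(k)}\big(n^{-k(1-1/L)}q^{-k}\big)^{1/2}$. By \eqref{eq:gain} and $\log D=o(c^2)$,
\[ S\le\sum_{k\ge1}\big(D^{O(1)}n^{1/L}/b\big)^{k/2}=o(1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $j$ be uniform in $[n]\setminus\{2\}$. The pair $(\omega,\omega^j)$ is exchangeable, and $\E_j\,\xi(\omega^j)=\E\xi$ for every $\omega$. So $\E[\xi(\omega)F(\omega^j)]=\E\xi\cdot\E F$. With $Z=F(\omega)-F(\omega^j)$, H\"older's inequality gives
\[ |\mathrm{Cov}(\xi,f)|=|\E[\xi Z]|\le\|\xi\|_4\,\|Z\|_1^{1/2}\,\|Z\|_2^{1/2}. \]
Here $\|Z\|_2\le2$, and $\|Z\|_1=o(1)$ by Lemma~\ref{lem:stable}.
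\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Since $\log D=o(\sqrt d/c)$, there is an even $\ell_0$ with $\log^2D=o(\ell_0)$ and $\ell_0=o(d/c^2)$. Define $\theta=o(1)$ by $\theta^4=p\sqrt{d\ell_0}$, and note that $\theta\ge1/d$.

Let $J$ be an $M$-extension of $A$ with $m$ edges, and identify $A$ to one vertex. Let $J_1$ consist of the edges on cycles of length at most $\ell_0$, and let $J_2=J\setminus J_1$. Call the components of $J_1$, including single vertices, \emph{clusters}. The root cluster is the one that contains $A$. We count the clusters crudely and the directions of the edges of $J_2$ sharply.

\begin{claim}\label{cl:cluster}
There are at most $(2\sqrt{d\ell_0}/\theta)^{m_0}\,\ee^{2\theta(|A|+m_0)}$ possible root clusters with $m_0$ edges. The same bound with $|A|=1$ holds for any other cluster through a given position.
\end{claim}
\begin{proof}
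Let $\mathsf A$ be the adjacency matrix of $Q_d$. For a set $S$ with $1\le|S|\le2^{\ell_0}$ and for $j\le\ell_0$, Jensen's inequality for the spectral measure of $\mathbf 1_S$ gives
\[ \frac{\langle\mathbf 1_S,\mathsf A^j\mathbf 1_S\rangle}{|S|}\le\Big(\frac{\langle\mathbf 1_S,\mathsf A^{\ell_0}\mathbf 1_S\rangle}{|S|}\Big)^{j/\ell_0}\le(|S|w_{\ell_0})^{j/\ell_0}\le N_j:=(2\sqrt{d\ell_0})^j. \]

Explore the cluster, starting from $S=A$. Repeatedly examine the first unexamined walk in $Q_d$ that has length at most $\ell_0$ and both ends in $S$. Accept it if its edges are distinct, belong to the cluster, and have not been accepted before. In that case add its vertices to $S$.

All edges of the cluster are eventually accepted. Otherwise some unaccepted edge touches the final $S$, and a short cycle through it contains a walk of unaccepted edges with both ends in $S$. That walk was acceptable when it was examined.

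Put $v_0=|A|+m_0$. At most $v_0N_j$ walks of length $j$ are examined, and the answers determine the cluster. Write the answers as one binary string for each $j$. The lengths of the accepted walks sum to $m_0$. So for every $y>0$ there are at most $y^{-m_0}\prod_j(1+y^j)^{v_0N_j}$ possibilities. Take $y=\theta/(2\sqrt{d\ell_0})$.
\end{proof}

Put $m_1=|J_1|$, $\nu_2=\nu(J/J_1)$ and $v=|A|+m$. We claim that
\begin{equation}\label{eq:nu}
\nu_2=O(m\log D/\ell_0).
\end{equation}
Indeed, $J_2$ together with a spanning forest of $J_1$ has cycle space of dimension $\nu_2$, and it has no cycle of length at most $\ell_0$. In this graph, grow a ball until the number of edges leaving it is at most $O(\log D/\ell_0)$ times one plus the number of edges inside it. Since $m\le2D^3$, this happens by radius $\ell_0/4$, so the ball induces a tree. Remove the ball and repeat. Deleting the edges between the balls leaves a forest, which proves \eqref{eq:nu}.

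Choose a spanning tree of $J/J_1$. List the vertices of $J$ and $A$ cluster by cluster, in breadth-first order from the root. Within a cluster, order them by position relative to the vertex at which the tree enters it, or by position in the case of the root. For given $m_1$ and $\nu_2$, we describe $J$ by the following data.
\begin{enumerate}
\item \emph{The number of edges in each cluster, and the number of tree edges descending from each vertex.} The first vector has $\ell_1$-norm $m_1$. From the second, subtract $1$ at every single-vertex cluster other than the root. The entries then sum to at most $m_1$. Since there are no bridges, a negative entry occurs only at an end of a non-tree edge. So the $\ell_1$-norm is at most $m_1+4\nu_2$. There are at most $\theta^{-t}(\frac{1+\theta}{1-\theta})^v$ vectors in $\mathbb Z^v$ of $\ell_1$-norm at most $t$. This item therefore has at most $\theta^{-2m_1-4\nu_2}\ee^{6\theta v}$ possibilities.
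\item \emph{The root cluster, and every other cluster relative to its entry vertex.} By Claim~\ref{cl:cluster}, there are at most $(2\sqrt{d\ell_0}/\theta)^{m_1}\ee^{4\theta v}$ possibilities.
\item \emph{The places in the list of the ends of the non-tree edges.} There are at most $v^{2\nu_2}$ possibilities.
\item \emph{The directions of the edges of $J_2$.}
\end{enumerate}

\begin{claim}
Given the first three items, the fourth has at most $w_M^{|J_2|/M}$ possibilities.
\end{claim}
\begin{proof}
The first three items determine the $M$-rigid multigraph $J/J_1$. Let $\mathcal Z$ be its cycle space. For each $Z\in\mathcal Z$, they also prescribe the sum in $\mathbb F_2^d$ of the directions of the edges of $Z$. Let $Z_1,\dots,Z_d$ be independent and uniform in $\mathcal Z$. By Fourier inversion, uniformly random directions satisfy all these constraints with probability at most
\[ \E\prod_{a\in J_2}|\lambda_a|,\qquad\text{where }\lambda_a=\frac1d\sum_{i=1}^d(-1)^{Z_i(a)}. \]

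Edmonds' theorem \cite{Edm} says that a matroid can be partitioned into $M$ independent sets if every subset $T$ has rank at least $|T|/M$. Apply it to the coordinate functionals on $\mathcal Z$. It partitions $J_2$ into sets $T_1,\dots,T_M$ such that $\mathcal Z$ projects onto each $\mathbb F_2^{T_t}$. Within one $T_t$ the variables $\lambda_a$ are therefore independent, and $\E\lambda_a^M=w_M/d^M$. H\"older's inequality gives
\[ \E\prod_{a\in J_2}|\lambda_a|\le\prod_{t=1}^M\Big(\E\prod_{a\in T_t}\lambda_a^M\Big)^{1/M}=\big(w_M^{1/M}/d\big)^{|J_2|}.\qedhere \]
\end{proof}

By \eqref{eq:stirling}, $\bar p\,w_M^{1/M}\le(1+o(1))\sqrt{1-\epsilon/4}\le\ee^{-4\kappa+o(1)}$. Hence $\bar p^m$ times the number of extensions is at most
\[ \ee^{10\theta v}\sum_{\nu_2}(v^2\theta^{-4})^{\nu_2}\sum_{m_1=0}^m(3\theta)^{m_1}\ee^{-(4\kappa-o(1))(m-m_1)}. \]
By \eqref{eq:nu}, the first sum is $\exp(O(m\log^2D/\ell_0))=\ee^{o(m)}$. The second sum is at most $\ee^{-(4\kappa-o(1))m}$. This proves the lemma with $\eta=10\theta$. \qed

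\subsection{Proof of Lemma~\ref{lem:good}}\label{sec:good}

By Lemma~\ref{lem:count}, property (i) fails with probability $O(n\ee^{-3\kappa s_0})=o(1)$. For the last assertion, fix $m_0$. Rigid subgraphs with more than $m_0$ edges contribute $O(\ee^{-3\kappa m_0})$. A smaller one puts the position on a cycle of length at most $m_0$, which has probability $o(1)$ by \eqref{eq:stirling}. Now let $m_0\to\infty$.

\paragraph{Clear sets.} Put $\rho=\big(R(1/L-1/M)\big)^{-1}=O(1/c^2)$. Let $U$ be the set of positions that lie in a connected subgraph of $P$ with $m\in(R,D^3]$ edges, all but at most $\rho m$ of which form an $M$-rigid set. Call $A$ \emph{clear} if $A\cap U=\emptyset$ and the following \emph{local condition} holds: within Hamming distance $R$ of $A$, the graph $P$ contains no nonempty $M$-extension of $A$ with at most $D^3$ edges.

\paragraph{Property (ii).} A subgraph that witnesses $y\in U$ can be built from the rigid component at $y$ in at most $\rho m$ steps. Each step adds one edge, in one of $D^{O(1)}$ ways, and possibly a new rigid component at its end. By Lemma~\ref{lem:count}, the components $B$ through a given position satisfy $\sum_Bp^{|B|}\ee^{2\kappa|B|}=O(1)$. Since $\rho\log D=o(1)$,
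\[ \Pr[y\in U]\le\sum_{m>R}D^{O(\rho m+1)}\ee^{-2\kappa(1-\rho)m}=n^{-\Omega(1)}. \]
So with probability $1-o(1)$, the set $U$ rules out at most $s_0|U|\le n^{1-\Omega(1)}$ translates of any $A$. This is negligible compared with $n\ee^{-\eta s_0}=n^{1-o(1)}$.

Fix $A$ with $|A|\le s_0$. By Lemma~\ref{lem:count}, with probability at least $1/2$ no $M$-extension of $A$ in $P$ has size in $(D^3,2D^3]$. On this event, let $J$ be the union of all $M$-extensions in $P$ of size at most $D^3$. By (R2), $J$ is itself such an extension, and $P\setminus J$ satisfies the local condition. The map $P\mapsto(P\setminus J,J)$ is injective, so
\[ \frac12\le\Pr[\text{local condition}]\cdot\sum_J\bar p^{|J|}\le\Pr[\text{local condition}]\cdot O(\ee^{\eta|A|}). \]
Thus the number of $z$ for which $A+z$ satisfies the local condition has mean $\Omega(n\ee^{-\eta|A|})$. One edge affects at most $n^{0.1}$ values of $z$, since a Hamming ball of radius $R$ has at most $n^{0.09}$ points. By the bounded differences inequality, the number falls below half its mean with probability at most $\exp(-n^{0.8-o(1)})$. A union bound over the at most $n^{s_0}$ sets $A$ proves (ii).

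\paragraph{Property (iii).} Let $A=\bigcup_iA_i$ be as in (iii), and suppose that $J\subseteq P$ is a nonempty $L$-extension of $A$ with $m\le D^3$ edges. By (R1), we may assume that $J$ is connected in $Q_d$. If $m\le R$, then $J$ meets only one $A_i$ and violates its local condition. So $m>R$.

Choose $r<R$ such that at most $m/R$ edges of $J$ join distance $r$ from $A$ to distance $r+1$. Delete these edges. With $A$ identified to a vertex, apply (R3) with parameter $M$ to the rest, obtaining $J^\circ$. The component of $J^\circ$ at $A$ stays within distance $r$ of $A$. By (R1) it splits into $M$-extensions of the separate sets $A_i$, so it is empty by the local condition. Hence $J^\circ$ avoids $A$ and is $M$-rigid in $Q_d$. With $t=|J\setminus J^\circ|$, the rigidity of $J$ gives
\[ t/L\le\nu(J)-\nu(J^\circ)\le m/R+t/M . \]
So $t\le\rho m$, and all vertices of $J$ lie in $U$. This contradicts $A\cap U=\emptyset$. \qed

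\section{Proof of Theorem~\ref{thm:it}}

\paragraph{The algorithm.} Try all $n!$ bijections, and output one that maps the largest number of edges of $G$ to edges of $Q_d$.

\paragraph{Counting permutations by the edges they break.} For a permutation $\pi$ of $V$, let $B(\pi)=\{yz\in E:\pi(y)\pi(z)\notin E\}$. We show that there are far fewer sets $B(\pi)$ than permutations. This plays the role of the cut counting in \cite{KTW}. The description of a partition by a few changes to a spanning tree follows Karger \cite{Kar}.

\begin{lem}\label{lem:perm}
Let $n^{0.9}\le m\le|E|$. The number of sets $B(\pi)$ of size $m$ is at most
\[ N_m=\exp\Big(O\Big(\frac md\log\frac{nd^3}m\Big)\Big), \]
and the number of permutations $\pi$ with $|B(\pi)|=m$ is at most $4^mN_m$.
\end{lem}
\begin{proof}
Write $B=B(\pi)$. Choose an origin and an order of the directions uniformly at random. Let $V_j$ be the subcube through the origin spanned by the first $j$ directions. For $d/2\le j<d$, let $T_j$ be the set of edges that leave $V_j$ in direction $j+1$. Then $T=\bigcup_jT_j$ is a spanning forest with at most $2\sqrt n$ trees.

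Each edge of $V_j$ spans a square with direction $j+1$. Let $\Gamma_j$ be the graph on $V_j$ formed by the edges whose square avoids $B$, and let $m_j$ count the remaining edges of $V_j$. We have $\E|T\cap B|\le2m/d$ and $\E\sum_jm_j\le4m$. So we can fix the origin and the order with $|T\cap B|\le6m/d$ and $\sum_jm_j\le12m$.

By edge transitivity, some automorphic image of a fixed spanning tree of $V_j$ has at most $2m_j/j$ edges outside $\Gamma_j$. Deleting them and adding at most as many edges gives a spanning forest of $\Gamma_j$. So the components of all the $\Gamma_j$ are described by $d$ automorphisms and $O(m/d)$ edges, and there are $O(m/d)$ components.

If a square avoids $B$, then $\pi$ maps it to a square, whose opposite edges are parallel. So on each component of $\Gamma_j$, all edges of $T_j\setminus B$ have the same image direction. Record these directions and the set $T\cap B$. Finally, record at most $2\sqrt n+6m/d$ further edges, with their image directions, that complete $T\setminus B$ to a spanning forest of $E\setminus B$.

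The record consists of $O(d)$ automorphisms, $O(m/d)$ directions, and a bounded number of subsets of $E\times[d]$ of size $O(m/d)$. So there are at most $N_m$ records. A record determines the components of $E\setminus B$, and it determines $\pi$ on each component up to a translation. Hence it determines $B$. There are at most $2m/d$ components, because every cut of $Q_d$ has at least $d$ edges. So the translations have at most $n^{2m/d}=4^m$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:it}]
\textbf{Recovery.} Let $H_2$ be the binary entropy. Writing relative entropy as cross entropy minus entropy gives, for $\theta\le1/2$,
\[ \KL((1-\theta)p\|q)\ge(1-\theta)\KL(p\|q)-\theta-H_2(\theta). \]
Fix $\theta=\theta(\epsilon)>0$ so that the right side is at least $2+\epsilon/2$. Also $q\le p/4\le(1-\theta)p$, since $2\le\KL(p\|q)\le\log_2(p/q)$.

Identify $[n]$ with $V$ through $x$, so that the output is a permutation $\pi$. Put $m=|B(\pi)|$. The set $B^+(\pi)=\pi^{-1}(E)\setminus E$ also has $m$ elements. Comparing $\pi$ with the identity gives $|G\cap B^+(\pi)|\ge|G\cap B(\pi)|$. So either $|G\cap B(\pi)|\le(1-\theta)pm$ or $|G\cap B^+(\pi)|\ge(1-\theta)pm$.

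Let $\gamma\le0.01$ and $C\ge5/\gamma$. For $m\ge n\ee^{-2\gamma c}$, Lemma~\ref{lem:perm} applies and gives $N_m\le\ee^{O(\gamma)pm}$. Use the Chernoff bound, with a union bound over the sets $B(\pi)$ for the first event and over the permutations for the second. The output has this value of $m$ with probability at most
\[ N_m\ee^{-\theta^2pm/2}+4^mN_m2^{-(2+\epsilon/2)m}\le\ee^{-\Omega(pm)}, \]
if $\gamma$ is small enough in terms of $\epsilon$. So $m<n\ee^{-2\gamma c}$ with probability at least $1-\ee^{-\sqrt n}$.

Apply Lemma~\ref{lem:round} to the graph $\pi^{-1}(Q_d)$. Its output has error zero with respect to $\pi$, and expected error $O(d^4m)$ with respect to the identity. Hence $\pi$ has error $O(d^4m)\le n\ee^{-\gamma c}$.

\textbf{Impossibility.} Let $\mathbb Q$ be the law of $G(n,q)$, and put $\Lambda=\log_2(\Pr[G\mid x]/\mathbb Q[G])$. This is a sum of $nd/2$ independent terms with mean $\KL(p\|q)\le2-\epsilon$. Each has second moment $O(1/p)=O(d)$, since $p\log_2(p/q)\le3$. By Chebyshev's inequality, $\Lambda\le(1-\epsilon/4)nd$ with probability $1-o(1)$.

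A fixed list of $d$ cuts is a correct answer for at most $d!\,n\,2^{H_2(\delta)nd}$ of the $n!=2^{nd-O(n)}$ bijections $x$. So the success probability is at most
\[ o(1)+2^{(1-\epsilon/4)nd}\cdot\frac{d!\,n\,2^{H_2(\delta)nd}}{n!}. \]
This is $o(1)$ when $\delta<1/2$ and $H_2(\delta)<\epsilon/4$.
\end{proof}

\end{document}
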